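\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\arccot}{arccot}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbp{\mathbb{P}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}

\title{A Nakai--Moishezon criterion for generalised Monge--Amp\`ere equations in higher rank.}
\author{Claude}
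\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the J-equation, and more generally the inverse Hessian equations, on a class of vector bundles of unbounded rank over abelian varieties of any dimension. The bundles are twisted Fourier--Mukai transforms of sheaves on a submanifold $X$. They carry solutions with controlled curvature exactly when inequalities of Nakai--Moishezon type hold on $X$. The proof rests on a general theorem which turns solutions of a curvature equation in rank one into exact solutions of a transformed equation in higher rank. This theorem also covers the supercritical deformed Hermitian Yang--Mills equation.
\end{abstract}

\tableofcontents

\section*{Introduction}

Since Yau's theorem \cite{Yau}, the solvability of many fully nonlinear equations for the curvature of a \emph{line} bundle has been reduced to algebraic geometry. For the J-equation of Donaldson and X.~Chen \cite{Don99,XChen}, existence is equivalent to the positivity of certain intersection numbers on subvarieties, by work of Gao Chen \cite{GChen}, Datar--Pingali \cite{DP} and Song \cite{Song}. Similar criteria hold for the inverse Hessian equations of Fang--Lai--Ma \cite{FLM,DP} and for the supercritical deformed Hermitian Yang--Mills (dHYM) equation \cite{GChen,CLT}. Reboulet \cite{Reb} recasts the inverse Hessian criterion as the stability of a pair of Chow forms, and proposes that such results should extend to higher rank.

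All of these equations make sense for a Hermitian metric on a vector bundle. On a manifold of dimension $g$ with K\"ahler form $\chi$, the inverse Hessian equation for the curvature $\Theta$ reads
\begin{equation}\label{eq:intro}
\sum_{j=1}^g c_j\,\chi^j\wedge\Theta^{g-j}=C\,\Theta^g ,
\end{equation}
where the $c_j\geq0$ are not all zero and $C$ is topological. It contains Takahashi's J-equation \cite{Tak} and Pingali's vector bundle Monge--Amp\`ere equation \cite{Pin}. Like the higher-rank dHYM equation of Collins--Yau \cite{CY}, it is a fully nonlinear \emph{system}, and even its ellipticity is not automatic \cite{CG}.

The irreducible smooth solutions that we know of in the literature come from three sources. The first is perturbation of a given connection on a fixed bundle, usually a Hermitian Yang--Mills connection \cite{Leung,DMS,Tak,Del}. The second is homogeneity \cite{COS}. The third is dimensional reduction under a group action \cite{Pin,Tak}; in this way Collins--Zhang \cite{CZ} obtain a correspondence with stability for equivariant bundles on the product of a curve with $\bbp^1$ (see also \cite{LS}).

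We describe a fourth source, which comes with a necessary and sufficient numerical criterion. It has the following features:
\begin{enumerate}
\item it works in every dimension and in unbounded rank, on bundles which in general have no continuous symmetry;
\item the curvature of the solutions is in general far from scalar, and the bundles can be slope unstable for every K\"ahler class (Corollary \ref{cor:unstable});
\item the J-equation for any two ample line bundles on any projective manifold is equivalent to one of the higher-rank problems that we treat (Corollary \ref{cor:universal}).
\end{enumerate}

Let us define the bundles. Let $A=\bbc^g/\Lambda$ be an abelian variety, $H$ an ample line bundle on it, and $\chi\in c_1(H)$ the constant K\"ahler form. Let $X\subset A$ be a compact connected complex submanifold of dimension $n\geq1$. Let $F$ be a holomorphic vector bundle on $X$, and $L$ a line bundle on $X$ with $L+H$ ample. Write $q,p$ for the projections of $X\times A$ to $X$ and $A$, and put $\delta(x,y)=y-x$. We set
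$$\cL:=q^*L+\delta^*H,\qquad E_k:=p_*\big(q^*F(k\cL)\big).$$
This is the \emph{Pontryagin product} of $F(kL)$ and $kH$ in the sense of Mukai \cite{Muk}. For large $k$ it is a vector bundle on $A$ whose rank grows like $k^n$. It is simple if $F$ is simple and no nonzero translation preserves $X$.

To a form $\omega\in c_1(L)$ with $\omega+\chi>0$ and a point $x\in X$ we attach the Hermitian form
\begin{equation}\label{eq:nu}
\nu_\omega(x)(w):=\min_{\xi\in T_xX}\big(\omega(\xi)+\chi(w-\xi)\big),\qquad w\in\bbc^g,
\end{equation}
which we view as a constant $(1,1)$-form on $A$. A real polynomial $P(\nu)=\sum_j p_j\chi^{g-j}\wedge\nu^j$ then has a \emph{transform}
$$\widehat P(\omega):=\frac{P(\nu_\omega)}{\chi^g}\,(\omega+\chi)^n,$$
which turns out to be a polynomial in $\omega$ and $\chi$ on $X$. We write $P'$ and $\widehat P'$ for the formal derivatives.

\bigskip\noindent\textbf{Theorem A.} (Theorem \ref{thm:A}.) Suppose that $\widehat P(\omega)=0$ and that $P'$ is positive on the convex hull of $\nu_\omega(X)$. Let $F$ be slope stable with respect to $[\widehat P'(\omega)]$, for instance a line bundle. Then for all large $k$ there is a smooth Hermitian metric on $E_k$ solving
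$$P_k(k^{-1}\Theta)=0,$$
where $P_k=P+O(k^{-1})$ is normalised to satisfy the Chern--Weil constraint.

\bigskip
We apply this to \eqref{eq:intro} with reference form $k\chi$, that is, to
\begin{equation}\label{eq:main}
\sum_{j=1}^g c_j\,(k\chi)^j\wedge\Theta^{g-j}=C_k\,\Theta^g\quad\text{on }E_k .
\end{equation}
For a subvariety $Z\subseteq X$ of dimension $d$, define
\begin{equation}\label{eq:slope}
s(Z):=\sum_{i=0}^d a_i\binom di\frac{(H^i\cdot L^{d-i}\cdot Z)}{(L^d\cdot Z)},\qquad a_i:=\binom gi^{-1}\sum_{j=1}^g\binom ji c_j .
\end{equation}
As in the large volume correspondence of \cite{DMS}, the converse to existence concerns families of solutions with uniform control. We call these \emph{tame} (Definition \ref{def:tame}): the rescaled curvature $k^{-1}\Theta$ obeys uniform upper and lower bounds, and its coefficients commute in the limit.

\bigskip\noindent\textbf{Theorem B.} (Theorem \ref{thm:B}.) If $L$ is ample, the following are equivalent:
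\begin{enumerate}
\item $s(Z)<s(X)$ for every subvariety $Z\subsetneq X$;
\item for $F=\mathcal O_X$, equation \eqref{eq:main} has a tame family of solutions for all large $k$;
\item for some $F\neq0$, equation \eqref{eq:main} has a tame family of solutions for infinitely many $k$.
\end{enumerate}

Condition (1) is the Datar--Pingali criterion for an inverse Hessian equation on $X$. For rational $c_j$, the reformulation by stability of pairs in \cite[Theorem B]{Reb} therefore applies to \eqref{eq:main} as well.

Our scheme of proof is the one Donaldson introduced for balanced metrics \cite{Don01}, extended to bundles by Wang \cite{Wang}: solve the equation formally to high order, then bound the inverse of the linearisation. That the curvature of a direct image is a Toeplitz operator is a theorem of Ma--Zhang \cite{MZ}; we derive the case we need. Finski \cite{Fin} uses their theorem to relate asymptotic semistability of direct images to approximate solutions of the Wess--Zumino--Witten equation, which is the closest earlier result for the Hermitian Yang--Mills equation. When $X$ is a curve in its Jacobian, stability of the underlying Picard bundles is due to Kempf and Ein--Lazarsfeld \cite{Kempf,EL}. Our use of Fourier series follows the inversion of the Nahm transform \cite{BvB}. The two estimates which give exact solutions of a nonlinear system in growing rank are a Poincar\'e inequality for endomorphisms (Proposition \ref{prop:poincare}) and an ellipticity estimate involving pairs of points of $X$ (Lemma \ref{lem:elliptic}).

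\paragraph{Organisation of the paper.} Section \ref{sec1} recalls the Toeplitz calculus and describes $E_k$ analytically. Theorem A is proved in Section \ref{sec2}. In Section \ref{sec3} we prove Theorem B, draw consequences for the J-, dHYM and Monge--Amp\`ere equations, and say what remains open.

\section*{Conventions.}

Line bundles are written additively, and $F(kL)$ means $F\otimes L^{\otimes k}$. Curvature forms $\Theta$ include the factor $\frac{i}{2\pi}$. We identify the form $\frac i{2\pi}\sum b_{j\bar l}\,dz_j\wedge d\bar z_l$ with the Hermitian form $w\mapsto\sum b_{j\bar l}w_j\bar w_l$, and we choose linear coordinates with $\chi(w)=|w|^2$. Positive always means strictly positive. Subvarieties are reduced and irreducible.

Estimates $O(k^{-M})$ for operators refer to the operator norm. In $L^2$ and Sobolev norms of endomorphisms we use the Hilbert--Schmidt norm. The letters $c$ and $K$ denote positive constants independent of $k$, which may change from line to line, and $k$ is always taken large.

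\section{Preliminaries.}\label{sec1}

\subsection{Toeplitz operators.}

Let $N$ be a Hermitian line bundle on $X$ whose curvature is a K\"ahler form $\varpi$, and let $h_F$ be a metric on $F$. We integrate against $\varpi^n/n!$. Let $\Pi$ be the orthogonal projection onto $H^0(X,F(kN))$. For $f\in C^\infty(X,\End F)$, let $T(f)=\Pi f\Pi$, acting on this space. We write $S_k\sim\sum_r k^{-r}T(f_r)$ if, for every $M$, truncating the sum at $r<M$ leaves an error $O(k^{-M})$.

\begin{theorem}[{\cite[\S1.5, \S4.1, \S7.4]{MM07}, \cite[Theorems 0.1, 0.3]{MM12}}]\label{thm:toeplitz}
The following hold.
\begin{enumerate}
\item The Dolbeault Laplacian of $F(kN)$ is at least $ck$ on $(0,j)$-forms for $j>0$. In particular $\|(1-\Pi)s\|^2\leq Kk^{-1}\|\bar\partial s\|^2$.
\item The kernel of $\Pi$ is $O(k^{-\infty})$ away from the diagonal. On the diagonal it has a full expansion with leading term $k^n\Id$. Hence $k^{-n}\tr T(f)$ has a full expansion with leading term $\int_X\tr f\,\varpi^n/n!$.
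\item $\|T(f)\|\leq\sup|f|$, with equality in the limit $k\to\infty$.
\item $T(f)T(f')\sim T(ff')+\sum_{r\geq1}k^{-r}T(\mathsf C_r(f,f'))$, where the $\mathsf C_r$ are bidifferential operators. Let $f,f'$ be scalar, and take coordinates with $\varpi=\frac i{2\pi}\sum dx_a\wedge d\bar x_a$ at a given point. If $R^F_{a\bar b}$ are the coefficients of $\Theta_F$, then at this point
$$\mathsf C_1(f,f')=-\sum_a\partial_af\,\partial_{\bar a}f',\qquad \mathsf C_2(f,f')=\sum_{a,b}\partial_af\,\partial_{\bar b}f'\,R^F_{b\bar a}+\mathsf C_2^0(f,f'),$$
where $\mathsf C_2^0$ is scalar and independent of $(F,h_F)$.
\end{enumerate}
All coefficients are given by universal local formul\ae\ in $\varpi$ and $(F,h_F)$. All estimates are uniform when $(F,h_F)$ varies in a smooth compact family.
\end{theorem}

Since $T(1)=\Id$, the operators $\mathsf C_r$ vanish when either argument is a scalar constant. Since they are local, they do not change when $F$ is twisted by a flat unitary line bundle.

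\subsection{Picard bundles and Pontryagin products.}

From now on $N:=L+(-1)^*H|_X$ and $\varpi:=\omega+\chi$. For $\alpha\in\bbc^g$ let
$$e_\alpha(z):=\exp(\alpha\cdot\bar z-\bar\alpha\cdot z),\qquad \bar\partial_\alpha:=\bar\partial+\sum_j\alpha_j\,d\bar z_j .$$
The dual abelian variety is $\widehat A=\bbc^g/\widehat\Lambda$, where $\widehat\Lambda=\{\alpha:e_\alpha|_\Lambda=1\}$. We give it the Haar probability measure $d\alpha$. The operator $\bar\partial_\alpha$ defines the flat unitary line bundle $\cP_\alpha$ on $A$. The spaces
$$\cE_{k,\alpha}:=\ker\bar\partial_\alpha\subset L^2(X,F(kN))$$
form a holomorphic subbundle of a trivial Hilbert bundle over $\bbc^g$. For $\lambda\in\widehat\Lambda$, multiplication by $e_{-\lambda}$ identifies $\cE_{k,\alpha}$ with $\cE_{k,\alpha+\lambda}$. The resulting bundle $\cE_k$ on $\widehat A$ is the \emph{Picard bundle}, or Fourier--Mukai transform, of $F(kN)$. The Chern connection of its $L^2$ metric is $\nabla=\Pi d$, where $\Pi=\Pi_\alpha$ projects onto $\cE_{k,\alpha}$. Theorem \ref{thm:toeplitz} applies on each fibre, uniformly in $\alpha$.

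\begin{lemma}\label{lem:picard}
Let $\phi_k:A\to\widehat A$ be the isogeny $y\mapsto-ky$.
\begin{enumerate}
\item $E_k\cong(\phi_k^*\cE_k)(kH)$.
\item The curvature of the $L^2$ metric on $\cE_k$, and each of its covariant derivatives, is $O(1)$.
\item If $F$ is simple and no nonzero translation preserves $X$, then $E_k$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $A\times A$, with coordinates $(z,y)$, the line bundle $k(\delta^*H-p^*H-q^*(-1)^*H)$ is trivial on both axes. Its curvature is $-\frac{ik}{2\pi}\sum(dy_j\wedge d\bar z_j+dz_j\wedge d\bar y_j)$. The Poincar\'e bundle has connection $d+\alpha\cdot d\bar z-\bar\alpha\cdot dz$, so its pullback by $\Id\times\phi_k$ has the same two properties. The two bundles are therefore isomorphic, and (1) follows from base change and the projection formula.

(2) The operator $D_\alpha=\bar\partial_\alpha+\bar\partial_\alpha^*$ on $(0,\bullet)$-forms is the sum of $D_0$ and a real-linear function of $\alpha$ whose coefficients are operators of norm $O(1)$. By Theorem \ref{thm:toeplitz}(1), its kernel is $\cE_{k,\alpha}$ and it has no other spectrum in $[-2,2]$. Thus every derivative of $\Pi_\alpha=\frac1{2\pi i}\oint_{|t|=1}(t-D_\alpha)^{-1}dt$ is $O(1)$. The curvature is $\frac i{2\pi}\Pi\,d\Pi\wedge d\Pi\,\Pi$.

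(3) We have $\End(E_k)=\bigoplus_w\Hom(\cE_k,\cE_k\otimes\cP_w)$, where $w\in A=\mathrm{Pic}^0(\widehat A)$ runs over the kernel of the dual isogeny. By Mukai's equivalence \cite{Muk}, each summand is the space of morphisms from the sheaf $F(kN)$ to its translate by $\pm w$. For $w\neq0$ these sheaves are locally free on distinct irreducible subvarieties of the same dimension, so the summand vanishes.
\end{proof}

We identify constant forms on $A$ and $\widehat A$ through the coordinates. For a metric $h$ on $\cE_k$ we put
$$\theta(h):=\chi+k\Theta(h).$$
By (1), $h$ induces a metric on $E_k$ whose rescaled curvature $k^{-1}\Theta$ at $y$ equals $\theta(h)$ at $\phi_k(y)$. To construct solutions we may therefore work on $\widehat A$.

\section{A general existence theorem.}\label{sec2}

\subsection{The transformed equation.}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to $\chi|_X$. By \eqref{eq:nu}, the eigenvalues of $\nu_\omega$ with respect to $\chi$ are
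\begin{equation}\label{eq:eigen}
\frac{\lambda_1}{1+\lambda_1},\ \dots,\ \frac{\lambda_n}{1+\lambda_n},\ 1,\ \dots,\ 1 .
\end{equation}
The eigenvalue $1$ corresponds to the normal space of $X$. Since $P(\nu)/\chi^g$ is symmetric and affine in each eigenvalue of $\nu$, the function $\widehat P(\omega)/\chi^n$ is symmetric and affine in each $\lambda_i$. So $\widehat P$ is a polynomial in $\omega$ and $\chi$ with constant coefficients.

In coordinates as in Theorem \ref{thm:toeplitz}(4), the minimum in \eqref{eq:nu} is attained at the vector $\xi(w)$ with components $\xi_a=\sum_jw_j\overline{\partial_az_j}$, and
\begin{equation}\label{eq:nu2}
\nu_\omega(w)=|w|^2-\sum_a|\xi_a|^2 .
\end{equation}
The linear map $\xi:\bbc^g\to T_xX$ is surjective, and $\frac d{dt}\big|_{t=0}\nu_{\omega+t\beta}=\xi^*\beta$. Consequently, if $\widehat P(\omega)=0$, then every $(1,1)$-form $\beta$ on $X$ satisfies
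\begin{equation}\label{eq:gamma}
\widehat P'(\omega)\wedge\beta=\frac{P'(\nu_\omega)\wedge\xi^*\beta}{\chi^g}\,\varpi^n .
\end{equation}
If moreover $P'(\nu_\omega)>0$, it follows that $\gamma:=\widehat P'(\omega)$ is a closed positive $(n-1,n-1)$-form. Slope stability with respect to $[\gamma]$ refers to the slope $(c_1\cdot[\gamma])/\rk$.

\begin{proposition}[cf.\ \cite{MZ}]\label{prop:curv}
For the $L^2$ metric we have $\theta\sim\sum_{r\geq0}k^{-r}T(\nu_r)$, uniformly on $\widehat A$. The symbols $\nu_r$ do not depend on $\alpha$ and depend smoothly on $h_F$. Moreover
$$\nu_0=\nu_\omega,\qquad\nu_1=\xi^*\Theta_F+\nu_1^0,$$
where $\nu_1^0$ is scalar and independent of $h_F$.
\end{proposition}
\begin{proof}
The coefficients of $\Theta$ are $R_{j\bar l}=-\beta_l^*\beta_j$, where $\beta_js=(1-\Pi)\partial s/\partial\alpha_j$ is the second fundamental form. Differentiating $\bar\partial_\alpha s=0$ gives $\bar\partial_\alpha(\beta_js)=-d\bar z_j\otimes s$.

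Take a partition of unity $(\rho_a)$ on $X$ subordinate to small open sets $U_a$. Choose $f_{j,a}\in C^\infty(X)$ equal on $U_a$ to a branch of $\bar z_j$. For $s\in\cE_{k,\alpha}$ of norm one, put $s_a=T(\rho_a)s$. By Theorem \ref{thm:toeplitz}(2),
$$\bar\partial_\alpha\big(\beta_js_a+(1-\Pi)f_{j,a}s_a\big)=(\bar\partial f_{j,a}-d\bar z_j)\otimes s_a=O(k^{-\infty}).$$
Theorem \ref{thm:toeplitz}(1) now gives $\beta_j=-\sum_a(1-\Pi)f_{j,a}T(\rho_a)+O(k^{-\infty})$. Hence
$$R_{j\bar l}=\sum_{a,b}T(\rho_b)\Big[T(\bar f_{l,b})T(f_{j,a})-T(\bar f_{l,b}f_{j,a})\Big]T(\rho_a)+O(k^{-\infty}).$$
On $U_a\cap U_b$ the symbol of the bracket is $\sum_{r\geq1}k^{-r}\mathsf C_r(z_l,\bar z_j)$. This series is defined on all of $X$, because the $\mathsf C_r$ kill constants. As the product of symbols is local, we may substitute this series for the symbol of each bracket. Using $\sum_aT(\rho_a)=\Id$, we obtain
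$$R_{j\bar l}\sim\sum_{r\geq1}k^{-r}\,T\big(\mathsf C_r(z_l,\bar z_j)\big).$$
The coefficients of $\theta$ are $\delta_{jl}+kR_{j\bar l}$. The formul\ae\ for $\nu_0$ and $\nu_1$ follow from Theorem \ref{thm:toeplitz}(4) and \eqref{eq:nu2}.
\end{proof}

In particular, for any polynomial $P$, the Chern--Weil number
\begin{equation}\label{eq:chern}
I_k(P):=k^{-n}\int_{\widehat A}\frac{\tr P(\theta)}{\chi^g}\,d\alpha=\frac{\rk F}{n!}\int_X\widehat P(\omega)+O(k^{-1})
\end{equation}
has a full expansion in powers of $k^{-1}$. It does not depend on the metric.

Suppose that $\int_X\widehat P(\omega)=0$, and fix a second polynomial $Q$ with $\int_X\widehat Q(\omega)\neq0$. We define
$$P_k:=P+\tau_kQ,\qquad\tau_k:=-I_k(P)/I_k(Q).$$
Then $I_k(P_k)=0$, and $\tau_k=O(k^{-1})$ has a full expansion.

Write $P_k(\nu)=\sum_jp_{j,k}\chi^{g-j}\wedge\nu^j$. For an endomorphism-valued $(1,0)$-form $\zeta$, set
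$$\mathfrak q_\theta(\zeta):=\frac1{\chi^g}\sum_jp_{j,k}\sum_{a+b=j-1}\tr\big(i\zeta\wedge\theta^a\wedge\zeta^*\wedge\theta^b\big)\wedge\chi^{g-j}.$$
Positivity of $\mathfrak q_\theta$ is the subsolution condition of \cite{DMS}, also called MA-positivity or J-positivity \cite{Pin,Tak}.

\begin{theorem}\label{thm:A}
Let $\omega\in c_1(L)$ satisfy $\omega+\chi>0$ and $\widehat P(\omega)=0$. Assume that $P'(\nu)$ is a positive $(g-1,g-1)$-form for every $\nu$ in the convex hull of $\nu_\omega(X)$, and that $F$ is slope stable with respect to $[\widehat P'(\omega)]$. Then for all large $k$ there is a smooth metric on $E_k$ such that $\theta=k^{-1}\Theta$ satisfies:
\begin{enumerate}
\item $P_k(\theta)=0$;
\item $\theta=T(\nu_\omega)+O(k^{-1})$, after a unitary identification of the fibre at $y$ with $\cE_{k,\phi_k(y)}$, endowed with an $L^2$ metric;
\item $\mathfrak q_\theta(\zeta)\geq c|\zeta|^2$ for all $\zeta$.
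\end{enumerate}
\end{theorem}

We assume these hypotheses for the rest of the section.

\subsection{Approximate solutions.}

\begin{proposition}\label{prop:approx}
For every $M$ there is a smooth family of metrics $h_F(\varepsilon)$, $\varepsilon\in[0,1]$, such that the $L^2$ metric defined by $h_F(1/k)$ satisfies $P_k(\theta)=O(k^{-M})$.
\end{proposition}
\begin{proof}
For any smooth family, Proposition \ref{prop:curv}, Theorem \ref{thm:toeplitz}(4) and Taylor expansion in $\varepsilon$ give
$$P_k(\theta)/\chi^g\sim\sum_{r\geq1}k^{-r}T(f_r),$$
with $f_r\in C^\infty(X,\End F)$ independent of $\alpha$. There is no term with $r=0$, because $P(\nu_\omega)=0$. The left-hand side is self-adjoint, and its trace has mean zero. By Theorem \ref{thm:toeplitz}(2,3), the first nonzero $f_r$ is therefore Hermitian for $h_F(0)$ and satisfies
\begin{equation}\label{eq:meanzero}
\int_X\tr f_r\,\varpi^n=0 .
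\end{equation}
Since $\nu_0$ is scalar, the terms $\mathsf C_1$ which contribute to $f_1$ are scalar and independent of $h_F$. So \eqref{eq:gamma} gives
\begin{equation}\label{eq:f1}
f_1=\frac{\gamma\wedge\Theta(h_F(0))}{\varpi^n}+\varphi\Id,
\end{equation}
where the function $\varphi$ does not depend on the family.

If $n\geq2$, then $\gamma$ is the $(n-1)$-th power of a Hermitian metric, which is Gauduchon because $d\gamma=0$. By Li--Yau \cite{LY}, a bundle which is stable for a Gauduchon metric is Hermitian--Einstein. So there is a metric $h_F(0)$ for which $f_1$ is scalar. If $n=1$ this is the Narasimhan--Seshadri theorem. Consider
$$\Delta\psi:=\frac{\gamma\wedge\frac i{2\pi}\bar\partial\partial\psi}{\varpi^n},\qquad\psi\in C^\infty(X,\End F).$$
This operator is elliptic. It preserves Hermitian endomorphisms because $\gamma\wedge\Theta_F$ is scalar, and it is self-adjoint because $d\gamma=0$. Integration by parts shows that a Hermitian element of its kernel is holomorphic, hence scalar as $F$ is simple. After a conformal change of $h_F(0)$ we may thus assume that $f_1$ is constant. Then $f_1=0$ by \eqref{eq:meanzero}.

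Now let $r\geq1$, and suppose that $f_1=\dots=f_r=0$ for
$$h_F(\varepsilon)=h_F(0)\exp\Big(\sum_{1\leq j<r}\varepsilon^j\psi_j\Big).$$
Add $\varepsilon^r\psi_r$ to the exponent. The metric first enters the expansion at order $k^{-1}$, through \eqref{eq:f1}. So $f_1,\dots,f_r$ are unchanged, and $f_{r+1}$ becomes $f_{r+1}+\Delta\psi_r$. By \eqref{eq:meanzero} we can choose a Hermitian $\psi_r$ for which this vanishes.
\end{proof}

Until the end of the section, $\cE_k$ carries such an $L^2$ metric. Constants may depend on $M$, but the exponents of $k$ in the estimates for the linearised operator do not.

\subsection{A Poincar\'e inequality.}

\begin{proposition}\label{prop:poincare}
For every smooth section $u$ of $\End\cE_k$ there is $a\in\bbc$ such that
$$\|u-a\Id\|_{L^2}\leq Kk\,\|\nabla^{1,0}u\|_{L^2}.$$
\end{proposition}

We first pass to a covering of $X$. Let $\widetilde X\subset\bbc^g$ be the preimage of $X$. Let $\cH$ be the space of holomorphic $L^2$ sections of $F(kN)$ on $\widetilde X$, and $B$ the orthogonal projection onto $\cH$. Fourier series along the fibres of $\widetilde X\to X$ show that
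$$s\longmapsto\int_{\widehat A}e_\alpha\,s(\alpha)\,d\alpha$$
is unitary from the $L^2$ sections of the ambient Hilbert bundle on $\widehat A$ onto $L^2(\widetilde X,F(kN))$. It takes $\bar\partial_\alpha$ to $\bar\partial$, and hence $\Pi$ to $B$. It therefore identifies $L^2(\widehat A,\cE_k)$ with $\cH$, and Theorem \ref{thm:toeplitz}(1) becomes
\begin{equation}\label{eq:hormander}
\|(1-B)\psi\|^2\leq Kk^{-1}\|\bar\partial\psi\|^2 .
\end{equation}
Integration by parts in $\alpha$ shows that smooth sections correspond to elements $f$ with $|z|^mf\in L^2$ for all $m$. It also shows that $\nabla_j:=\nabla_{\partial/\partial\alpha_j}$ becomes $-B\bar z_j$.

\begin{lemma}\label{lem:gap}
Let $x\in\widetilde X$, and let $f\in\cH$ satisfy $|z|f\in L^2$ and $f(x)=0$. Then
$$\|f\|^2\leq Kk\sum_j\big\|B\big((\bar z_j-\bar z_j(x))f\big)\big\|^2 ,$$
with $K$ independent of $x$ and $f$.
\end{lemma}
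\begin{proof}
Suppose not. Along a sequence $k\to\infty$ we then have points $x_k$, and sections $f_k$ of norm one vanishing at $x_k$, such that $\sqrt k\,\|B(\bar z_jf_k)\|\to0$ for all $j$. Here the coordinates are centred at $x_k$. We also rotate them unitarily so that $T_{x_k}\widetilde X=\bbc^n\times0$. Applying \eqref{eq:hormander} to $\bar z_jf_k$ gives
\begin{equation}\label{eq:tight}
\int_{\widetilde X}k|z|^2|f_k|^2\leq K .
\end{equation}

As $X$ is compact and embedded, there is a ball of fixed radius about $x_k$ in which $\widetilde X$ is a graph over $z'=(z_1,\dots,z_n)$. In this ball choose a holomorphic frame of $N$ with weight $\varpi_{x_k}(z')+O(|z'|^3)$, and a holomorphic frame of $F$ which is orthonormal at $x_k$. Passing to a subsequence, the forms $\varpi_{x_k}$ converge to a positive form $\varpi_\infty$. The functions $k^{-n/2}f_k(t/\sqrt k)$ then subconverge, locally uniformly, to an entire function $f_\infty:\bbc^n\to\bbc^{\rk F}$. It is square integrable for the Gaussian weight $e^{-\varpi_\infty(t)}$, and $f_\infty(0)=0$. By \eqref{eq:tight} no mass is lost, so $f_\infty\neq0$.

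Let $\pi$ be a vector-valued polynomial on $\bbc^n$. Put $\psi_k=k^{n/2}\rho\,\pi(\sqrt kz')$, where $\rho$ is a cut-off function in the ball, equal to $1$ on a smaller fixed ball. Then $\|\psi_k\|\leq K$ and $\|\bar\partial\psi_k\|\to0$. By \eqref{eq:hormander} and \eqref{eq:tight},
$$\langle f_k,\sqrt kz_j\psi_k\rangle=\langle\sqrt kB(\bar z_jf_k),\psi_k\rangle+\langle\sqrt k\bar z_jf_k,(1-B)\psi_k\rangle\longrightarrow0 .$$
The Gaussian decay of $\psi_k$ lets us pass to the limit on the left. We find that $f_\infty$ is orthogonal to $t_j\pi$ for all $j\leq n$. It is also orthogonal to the constants, since $f_\infty(0)=0$. Polynomials are dense, so $f_\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poincare}]
For $x\in\widetilde X$, let $J_x:F(kN)_x\to\cH$ be the adjoint of evaluation at $x$. It corresponds to the smooth section $\alpha\mapsto\overline{e_\alpha(x)}J_{x,\alpha}$, where $J_{x,\alpha}$ is the adjoint of evaluation on $\cE_{k,\alpha}$. We use four properties.
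\begin{enumerate}
\item[(a)] $\int_X|vJ_x|^2=\|v\|_{L^2}^2$ for every section $v$ of $\End\cE_k$. Indeed, $\int_XJ_{x,\alpha}J_{x,\alpha}^*=\Id$.
\item[(b)] $B\bar z_jJ_x=\bar z_j(x)J_x$. This is adjoint to the identity $(z_jf)(x)=z_j(x)f(x)$.
\item[(c)] $\partial J=0$, where $\partial$ is the $(1,0)$-part of the Chern connection in the variable $x$. Indeed, $J^*$ is holomorphic.
\item[(d)] $J^*J=k^n(\Id+O(k^{-1}))$ and $|\partial J^*|^2\leq Kk^{n+1}$. The first statement is Theorem \ref{thm:toeplitz}(2). The second is Cauchy's estimate on balls of radius $k^{-1/2}$.
\end{enumerate}
Decompose
$$uJ_x=J_x\sigma(x)+Y_x,\qquad\sigma:=(J^*J)^{-1}J^*uJ .$$
Then $\sigma$ descends to a smooth section of $\End F$ on $X$. We have $J_x^*Y_x=0$, which says that the sections in the image of $Y_x$ vanish at $x$. By (b),
$$B(\bar z_j-\bar z_j(x))Y_x=[B\bar z_j,u]J_x=-(\nabla_ju)J_x .$$
Lemma \ref{lem:gap} and (a) give
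\begin{equation}\label{eq:Y}
\int_X|Y|^2\leq Kk\|\nabla^{1,0}u\|^2_{L^2}.
\end{equation}

By (c) we have $0=\partial(uJ)=J\,\partial\sigma+\partial Y$. Applying $J^*$ and differentiating $J^*Y=0$, we get $J^*J\,\partial\sigma=(\partial J^*)Y$. So $|\partial\sigma|^2\leq Kk^{1-n}|Y|^2$ by (d).

Since $F$ is simple, the kernel of $\bar\partial$ on sections of $\End F$ consists of the scalars. We apply the elliptic estimate for this fixed operator to $\sigma^*$. As the metrics $h_F(1/k)$ are uniformly equivalent, we obtain $a\in\bbc$ with $\int_X|\sigma-a|^2\leq K\int_X|\partial\sigma|^2$. By (a) and (d),
$$\|u-a\Id\|^2_{L^2}=\int_X|Y|^2+\int_X|J(\sigma-a)|^2\leq Kk\int_X|Y|^2 .$$
We conclude with \eqref{eq:Y}.
\end{proof}

\subsection{Exact solutions.}

\begin{lemma}\label{lem:elliptic}
If $\theta=T(\nu_\omega)+O(k^{-1})$, then $\mathfrak q_\theta(\zeta)\geq c|\zeta|^2$.
\end{lemma}
\begin{proof}
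An endomorphism $v$ of $\cE_{k,\alpha}$ has a Schwartz kernel $v(x,x')$ on $X\times X$. For scalar functions $f,f'$ we have
$$\tr\big(v_1T(f')v_2^*T(f)\big)=\iint\langle v_1(x,x'),v_2(x,x')\rangle f(x)f'(x').$$
By Theorem \ref{thm:toeplitz}(4), $\theta^a=T(\nu_\omega^a)+O(k^{-1})$. Left and right multiplication by an operator of size $O(k^{-1})$ have norm $O(k^{-1})$ on Hilbert--Schmidt operators. Thus
$$\mathfrak q_\theta(\zeta)=\iint\frac{\tr\big(i\zeta(x,x')\wedge\zeta(x,x')^*\big)\wedge\Gamma(x,x')}{\chi^g}+O(k^{-1})|\zeta|^2,$$
where
\begin{align*}
\Gamma(x,x')&=\sum_jp_j\sum_{a+b=j-1}\nu_\omega(x')^a\wedge\nu_\omega(x)^b\wedge\chi^{g-j}\\
&=\int_0^1P'\big(t\nu_\omega(x)+(1-t)\nu_\omega(x')\big)\,dt .
\end{align*}
By hypothesis, $\Gamma$ is uniformly positive on $X\times X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $h$ be the metric on $\cE_k$ given by Proposition \ref{prop:approx}, with $M$ to be chosen, and let $\theta=\theta(h)$. For an $h$-Hermitian endomorphism $u$, put
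$$\theta_u:=e^{u/2}\,\theta(he^u)\,e^{-u/2}=e^{u/2}\Big(\theta+\frac{ik}{2\pi}\bar\partial(e^{-u}\partial e^u)\Big)e^{-u/2},\qquad\Phi(u):=\frac{P_k(\theta_u)}{\chi^g}.$$
Then $\Phi(u)$ is $h$-Hermitian, and its trace has mean zero because $I_k(P_k)=0$. Let $W^l$ be the space of $h$-Hermitian endomorphisms with $l$ covariant derivatives in $L^2$ and trace of mean zero. Denote its norm by $\|\cdot\|_l$. We fix $m=2g+2$ and look for a zero of $\Phi:W^{m+2}\to W^m$.

\smallskip\emph{Step 1: the nonlinear terms.} By Kato's inequality, the Sobolev inequality $\sup|u|\leq K\|u\|_{g+1}$ holds with a constant independent of the bundle. By the Leibniz rule, so does $\|uv\|_m\leq K\|u\|_m\|v\|_m$. By Lemma \ref{lem:picard}(2), $\theta$ and all its derivatives are $O(k)$. Expanding the exponentials, we see that $\Phi$ is smooth, and that its second derivative has norm at most $Kk^g$ on the unit ball of $W^{m+2}$.

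\smallskip\emph{Step 2: the error.} The rank of $\cE_k$ is $O(k^n)$. Hence $\|\Phi(0)\|_0\leq Kk^{n/2-M}$ and $\|\Phi(0)\|_{2m}\leq Kk^{n/2+g}$. Integration by parts gives
$$\|\Phi(0)\|_m^2\leq K\|\Phi(0)\|_0\|\Phi(0)\|_{2m}\leq Kk^{n+g-M}.$$

\smallskip\emph{Step 3: the linearisation.} Let $\cD=D\Phi(0)$. Since $\frac{ik}{2\pi}(\bar\partial\partial+\partial\bar\partial)u=[\theta,u]$, the derivative of $\theta_u$ at $0$ is $\frac{ik}{4\pi}(\bar\partial\partial-\partial\bar\partial)u$. Stokes' theorem and the Bianchi identity show that $\cD$ is symmetric, and that for every Hermitian $u$
\begin{equation}\label{eq:garding}
\langle\cD u,u\rangle_{L^2}=\frac k{2\pi}\int_{\widehat A}\mathfrak q_\theta(\partial u)\,d\alpha\geq c\|\nabla u\|_0^2 .
\end{equation}
Here we used Lemma \ref{lem:elliptic} and $|\partial u|=|\bar\partial u|$. The same lemma shows that $\cD$ is strongly elliptic. With Proposition \ref{prop:poincare}, we find that $\cD:W^{m+2}\to W^m$ is invertible and that $\|u\|_1\leq Kk^2\|\cD u\|_0$.

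Let $\nabla_I$ be a product of $l\geq1$ covariant derivatives in constant real directions. The commutator $[\cD,\nabla_I]$ has order at most $l+1$, and its coefficients are $O(k^g)$. Applying \eqref{eq:garding} to $\nabla_Iu$ gives
$$c\|\nabla\nabla_Iu\|_0^2\leq K\|\cD u\|_{l-1}\|u\|_{l+1}+Kk^g\|u\|_{l+1}\|u\|_l .$$
Hence $\|u\|_{l+1}\leq Kk^g(\|\cD u\|_{l-1}+\|u\|_l)$. By induction, $\|\cD^{-1}\|\leq Kk^b$ with $b=2+g(m+1)$.

\smallskip\emph{Step 4: conclusion.} Put $r=k^{-b-g-2}$. By Steps 1 and 3, the map $u\mapsto u-\cD^{-1}\Phi(u)$ is $\frac12$-Lipschitz on the ball of radius $r$ in $W^{m+2}$. Choose $M>n+g+2(2b+g+2)$. By Step 2, the map sends $0$ into the ball of radius $r/2$. It therefore has a fixed point $u$, and $\Phi(u)=0$.

The $C^3$ norm of $u$ is $O(r)$, so $\theta_u=\theta+O(k^{-2})$. The system remains strongly elliptic at $u$, so $u$ is smooth by elliptic regularity. The metric $he^u$ satisfies (1). The unitary identification in (2) is $e^{u/2}$, and (3) follows from Lemma \ref{lem:elliptic}.
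\end{proof}

\begin{remark}\label{rem:nonscalar}
Suppose that $X$ is not a translate of an abelian subvariety. Then its normal space varies, so $\nu_\omega$ is not constant. By Theorem \ref{thm:toeplitz}(3), $k^{-1}\Theta$ stays at a definite distance from every form $\nu\otimes\Id$.
\end{remark}

\section{Application to inverse Hessian equations.}\label{sec3}

\subsection{The equation in rank one.}

In this subsection and the next, $L$ is ample and $C:=s(X)$. For a positive constant form $\nu$ we set
$$f(\nu):=\sum_{j=1}^gc_j\frac{\chi^j\wedge\nu^{g-j}}{\nu^g}=\sum_{j=1}^gc_j\binom gj^{-1}\sigma_j(\nu^{-1}),\qquad P(\nu):=(C-f(\nu))\,\nu^g .$$
Here $\sigma_j(\nu^{-1})$ is the $j$-th elementary symmetric function of the inverses of the eigenvalues of $\nu$. As a function of the eigenvalues, $f$ is symmetric and convex, and its partial derivatives are negative. So $f$ is a convex function of $\nu$. Moreover, on any compact set of positive forms,
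\begin{equation}\label{eq:monotone}
Df(\beta)\leq-c\tr_\chi\beta\qquad\text{for all }\beta\geq0 .
\end{equation}

Let $\omega$ be K\"ahler and let $W\subseteq T_xX$ have dimension $d$. Define $\nu_{\omega,W}$ as in \eqref{eq:nu}, with the minimum taken over $W$. By \eqref{eq:eigen}, the eigenvalues of $\nu_{\omega,W}^{-1}$ are $1+\mu_i$, where the $\mu_i$ are the eigenvalues of $\chi|_W$ with respect to $\omega|_W$, followed by zeros. From $\sigma_j(1+\mu)=\sum_i\binom{g-i}{j-i}\sigma_i(\mu)$ we get
\begin{equation}\label{eq:fW}
f(\nu_{\omega,W})=\sum_{i=0}^da_i\binom di\frac{\chi^i\wedge\omega^{d-i}}{\omega^d}\bigg|_W .
\end{equation}
Taking $W=T_xX$, we obtain
$$\widehat P(\omega)=C\omega^n-\sum_{i=0}^na_i\binom ni\chi^i\wedge\omega^{n-i}.$$
Thus $\widehat P(\omega)=0$ is an inverse Hessian equation on $X$, with $a_1>0$. If \eqref{eq:main} is the J-equation, then so is this one. We take $Q(\nu)=\nu^g$, so that $P_k(k^{-1}\Theta)=0$ is exactly \eqref{eq:main}. By \eqref{eq:chern}, applied to any K\"ahler form in $c_1(L)$, we have $C_k\to C$.

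In our notation, the theorem of Datar--Pingali reads as follows. It is trivial for $n=1$.

\begin{theorem}[{\cite[Theorem 1.1]{DP}}]\label{thm:DP}
The equation $\widehat P(\omega)=0$ has a K\"ahler solution in $c_1(L)$ if and only if $s(Z)<s(X)$ for all subvarieties $Z\subsetneq X$.
\end{theorem}

\begin{remark}
If $Z$ is smooth of positive dimension, restriction to $Z$ defines a quotient bundle of $E_k$. By \eqref{eq:chern}, the topological constant of this quotient tends to $s(Z)$. So on $A$ the condition compares $E_k$ with quotient bundles, as slope stability does.
\end{remark}

\subsection{Proof of the criterion.}

Given a metric on $E_k$ and a unit vector $v$ in a fibre, we write $\theta=k^{-1}\Theta$ and $\theta_v:=\langle\theta v,v\rangle$. The latter is a real $(1,1)$-form.

\begin{definition}\label{def:tame}
A family of metrics on the $E_k$, for $k$ in an infinite set, is \emph{tame} if there is $K_0\geq1$ such that:
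\begin{enumerate}
\item[(T1)] $K_0^{-1}\chi\leq\theta_v\leq K_0\chi$ for all $v$;
\item[(T2)] the commutators of the coefficients of $\theta$ tend uniformly to $0$ as $k\to\infty$;
\item[(T3)] for all $v$, the trace of $\chi-\theta_v$ on any subspace of dimension $g-n+1$ is at least $K_0^{-1}$.
\end{enumerate}
\end{definition}

By the Ricci identity, (T2) holds whenever the second covariant derivatives of $\theta$ are $o(k)$. Condition (T3) is only needed in borderline cases; see Remark \ref{rem:walls}.

\begin{lemma}\label{lem:jensen}
A family of solutions of \eqref{eq:main} satisfying (T1) and (T2) has $f(\theta_v)\leq C+o(1)$, uniformly in $v$.
\end{lemma}
\begin{proof}
Suppose not. Along a subsequence there are points $y_k$ and unit vectors $v_k\in E_{k,y_k}$ such that $\theta_{v_k}\to\nu$ and $f(\nu)>C$. Consider the $C^*$-algebra of bounded sequences in $\prod_k\End(E_{k,y_k})$, modulo the sequences tending to $0$. By (T1), the coefficients of $\theta(y_k)$ define elements of this algebra. By (T2), they generate a commutative unital $C^*$-subalgebra. Its spectrum is a compact set $\Sigma$ of real constant $(1,1)$-forms.

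By (T1), the forms in $\Sigma$ are positive. By \eqref{eq:main}, we have $f=C$ on $\Sigma$. The limit of the states $\langle\,\cdot\,v_k,v_k\rangle$ along a free ultrafilter is a probability measure on $\Sigma$ with barycentre $\nu$. As $f$ is convex, $f(\nu)\leq C$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:B}
The following are equivalent:
\begin{enumerate}
\item $s(Z)<s(X)$ for every subvariety $Z\subsetneq X$;
\item for $F=\mathcal O_X$, equation \eqref{eq:main} has a tame family of solutions for all large $k$;
\item for some $F\neq0$, equation \eqref{eq:main} has a tame family of solutions for infinitely many $k$.
\end{enumerate}
In that case, (2) holds for every $F$ which is slope stable with respect to $\widehat P'(c_1(L))$. The solutions can be chosen Nakano positive and dual Nakano positive, with $\mathfrak q_\theta>0$.
\end{theorem}
\begin{proof}
Assume (1), and let $\omega$ be given by Theorem \ref{thm:DP}. On the convex hull of $\nu_\omega(X)$ we have $\nu>0$ and $f(\nu)\leq C$. For such $\nu$ and any nonzero $\beta\geq0$, \eqref{eq:monotone} gives
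$$P'(\nu)\wedge\beta=g\,(C-f(\nu))\,\nu^{g-1}\wedge\beta-Df(\beta)\,\nu^g>0 .$$
So Theorem \ref{thm:A} applies, and yields solutions with $\theta=T(\nu_\omega)+O(k^{-1})$.

Condition (T2) follows from Theorem \ref{thm:toeplitz}(4). Each $\theta_v$ lies within $O(k^{-1})$ of the convex hull of $\nu_\omega(X)$. By \eqref{eq:eigen}, $\nu_\omega$ is positive, and $\chi-\nu_\omega$ is semipositive of rank $n$. Since (T1) and (T3) are convex conditions on $\theta_v$, they hold as well. Finally, for vectors $s_1,\dots,s_g$ in a fibre,
$$\sum_{j,l}\big\langle T(\nu_{\omega,j\bar l})s_j,s_l\big\rangle=\int_X\sum_{j,l}\nu_{\omega,j\bar l}\langle s_j,s_l\rangle\geq c\sum_j\|s_j\|^2 .$$
This gives Nakano positivity. Exchanging $s_j$ and $s_l$ gives dual Nakano positivity. We have proved (2) and the last two statements.

Clearly (2) implies (3). Assume (3). By Lemma \ref{lem:jensen} there are $\varepsilon_k\to0$ such that every $\theta_v$ lies in the compact convex set $\mathcal K_k$ of forms satisfying $f\leq C+\varepsilon_k$ and the inequalities in (T1) and (T3).

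For large $k$, the evaluation map $p^*E_k\to q^*F(k\cL)$ is surjective. Let $\Omega_k$ be the trace of the curvature of the quotient metric, divided by $k\rk F$. Curvature increases in quotients. So at each point of $X\times A$ we have $\Omega_k\geq p^*\nu(x,y)$, where $\nu(x,y)\in\mathcal K_k$ is the mean of $\theta_v$ over an orthonormal basis of the orthogonal complement of the kernel.

By the $\partial\bar\partial$-lemma, $\Omega_k=q^*\omega'+\delta^*\chi+i\partial\bar\partial\varphi$ for some form $\omega'$ on $X$ in the class $c_1(L)+c_1(F)/(k\rk F)$. Translations in $y$ preserve the first two terms. Averaging over them, we obtain a form $\omega_k\in[\omega']$ and forms $\bar\nu(x)\in\mathcal K_k$ such that
\begin{equation}\label{eq:averaged}
\omega_k(\xi)+\chi(w-\xi)\geq\bar\nu(x)(w)\qquad\text{for all }\xi\in T_xX,\ w\in\bbc^g .
\end{equation}
Taking $w=\xi$ shows that $\omega_k$ is K\"ahler.

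Let $W\subset T_xX$ have dimension $d<n$. By \eqref{eq:averaged}, we have $\bar\nu(x)\leq\nu_{\omega_k,W}\leq\chi$. The second inequality is an equality on $W^\perp$, which has dimension at least $g-n+1$. By (T3), the semipositive form $\nu_{\omega_k,W}-\bar\nu(x)$ therefore has trace at least $K_0^{-1}$. By \eqref{eq:monotone},
$$f(\nu_{\omega_k,W})\leq C+\varepsilon_k-c,$$
with $c>0$ independent of $k$, $x$ and $W$. Apply this to the tangent spaces of the regular part of a subvariety $Z\subsetneq X$. Using \eqref{eq:fW}, integrate against $\omega_k^d$ and let $k\to\infty$. This gives $s(Z)\leq C-c$, which proves (1).
\end{proof}

\begin{remark}\label{rem:walls}
Without (T3), the same argument gives $s(Z)\leq s(X)$. So (T3) can be omitted from the theorem whenever no proper subvariety has $s(Z)=s(X)$.
\end{remark}

\subsection{Three consequences.}

We first show that working inside an abelian variety loses nothing on the rank one side of the J-equation.

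\begin{corollary}\label{cor:universal}
Let $L_0$ and $H_0$ be ample line bundles on a projective manifold $X_0$. There are data $(A,H,X,L)$ with the following property: the J-equation for $(X_0,L_0,H_0)$ is solvable if and only if the J-equation on $E_k$, with $F=\mathcal O_X$, has a tame family of solutions.
\end{corollary}
\begin{proof}
Embed $X_0$ in $\bbp^g$ by a multiple of $H_0$. Take a finite surjective morphism $\pi:A\to\bbp^g$ from an abelian variety. By Kleiman's transversality theorem \cite{Kle}, after composing $\pi$ with a general automorphism of $\bbp^g$, the preimage of $X_0$ is smooth of pure dimension $\dim X_0$. Let $X$ be one of its components, and put $L=\pi^*L_0$ and $H=\pi^*\mathcal O(1)$. The map $X\to X_0$ is finite and surjective, so the ratios in \eqref{eq:slope} agree for $Z$ and $\pi(Z)$. We conclude by Theorem \ref{thm:B} on $X$ and \cite[Theorem 1.1]{DP} on $X_0$.
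\end{proof}

Next, every supercritical solution of the dHYM equation on $X$ produces dHYM connections in higher rank. We take $\arccot$ with values in $(0,\pi)$, and we no longer assume that $L$ is ample.

\begin{corollary}\label{cor:dhym}
Suppose that $\omega\in c_1(L)$ satisfies $\sum_{i=1}^n\arccot\lambda_i=\vartheta$ for a constant $\vartheta<\pi$. Let $t$ be a positive integer with $\vartheta':=\vartheta+g\arccot t<\pi$. Form $E_k$ using $tH$ in place of $H$, with $F=\mathcal O_X$. Then for all large $k$ divisible by $1+t^2$, the bundle $E_k\big(-\frac{kt}{1+t^2}H\big)$ has a smooth metric with
$$\mathrm{Im}\big(e^{-i\vartheta_k}(\Theta+i\chi_k)^g\big)=0,\qquad\mathrm{Re}\big(e^{-i\vartheta_k}(\Theta+i\chi_k)^g\big)>0,$$
where $\chi_k=\frac{kt^2}{1+t^2}\chi$ and $\vartheta_k\to\vartheta'$.
\end{corollary}
\begin{proof}
Since $\arccot\lambda_i+\arccot t<\pi$, we have $\omega+t\chi>0$. Define real polynomials $P$ and $Q$ by
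$$Q(\nu)-iP(\nu)=e^{-i\vartheta'}(\tilde\nu+i\chi)^g,\qquad\tilde\nu:=\frac{1+t^2}{t^2}\,\nu-\frac1t\,\chi .$$
The eigenvalues of $\nu_\omega$ with respect to $\chi$ are now $t\lambda_i/(t+\lambda_i)$ and $t$. So those of $\tilde\nu_\omega$ are
$$\frac{t\lambda_i-1}{t+\lambda_i}=\cot(\arccot\lambda_i+\arccot t)\qquad\text{and}\qquad t .$$
Their arccotangents add up to $\vartheta'$. Hence $P(\nu_\omega)=0$ and $Q(\nu_\omega)>0$.

The set of forms with $\sum_j\arccot\tilde\nu_j\leq\vartheta'$ is convex, because $\vartheta'<\pi$ \cite{Yuan}. On this set, the eigenvalues of $P'(\nu)$ are positive multiples of the numbers $\sin(\vartheta'-\sum_{j\neq l}\arccot\tilde\nu_j)$, which are positive. So Theorem \ref{thm:A} applies. It gives the equation with $\vartheta_k=\vartheta'+\arctan\tau_k$. The inequality follows from Theorem \ref{thm:A}(2) and $Q(\nu_\omega)>0$.
\end{proof}

Finally, the bundles on which we obtain solutions need not be anywhere near slope stable.

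\begin{corollary}\label{cor:unstable}
Let $N$ be any ample line bundle on $X$, and let $F=\mathcal O_X$ and $L=N-(-1)^*H|_X$. For every small rational $\varepsilon>0$ and all large $k$ with $k\varepsilon\in\mathbb Z$, the bundle $E_k':=E_k^*(k(1+\varepsilon)H)$ has a Nakano positive metric solving the Monge--Amp\`ere equation $\Theta^g=C_k\chi^g\Id$.

On the Jacobian of any non-hyperelliptic curve of genus three, there are such bundles which are simple and slope unstable with respect to every K\"ahler class.
\end{corollary}
\begin{proof}
Take $P(\nu)=\varepsilon^{g-n}C'\chi^g-((1+\varepsilon)\chi-\nu)^g$ and $Q=\chi^g$. By \eqref{eq:eigen}, the equation $\widehat P(\omega)=0$ reads
$$(\chi+\varepsilon\varpi)^n=C'\varpi^n .$$
For $\varepsilon=0$ and the topological value of $C'$, this has a K\"ahler solution $\varpi\in c_1(N)$ by Yau's theorem. Its linearisation is a Laplacian, so it has one for all small $\varepsilon$. On the convex hull of $\nu_\omega(X)$ we have $\nu\leq\chi$, hence $P'(\nu)=g((1+\varepsilon)\chi-\nu)^{g-1}>0$. We apply Theorem \ref{thm:A}, then dualise and twist. Nakano positivity follows as in Theorem \ref{thm:B}.

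For the second statement, let $H$ be the principal polarisation and let $X$ be the theta divisor. It is smooth, isomorphic to the symmetric square of the curve, and preserved by no nonzero translation. So $E_k'$ is simple by Lemma \ref{lem:picard}(3). Let $D\subset X$ be the diagonal. On $X$ we have $H^2=6$, $H\cdot D=12$ and $D^2=-8$. The class $N=H+D$ satisfies $N\cdot D=4$, $N\cdot H=18$ and $N^2=22$, so it is ample by Nakai's criterion.

By Proposition \ref{prop:curv}, the class $c_1(E_k^*(kH))/(k\rk E_k)$ tends to the mean of $\chi-\nu_\omega$ over $X$. By \eqref{eq:nu2}, this mean is the form
$$w\longmapsto n\,\frac{(\eta_w\cdot N^{n-1})}{(N^n)},\qquad\eta_w:=\frac i{2\pi}(\bar w\cdot dz)\wedge(w\cdot d\bar z).$$
In $A$, the curve classes $N$ and $D$ are $3H^2$ and $2H^2$. So the mean is a multiple of $\chi$, and taking traces shows that it is $\frac13\cdot\frac{2\cdot18}{22}\chi=\frac6{11}\chi$. The same computation with $D$ in place of $X$ gives $\frac13\cdot\frac{12}4\chi=\chi$.

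Restriction to $D$ defines a quotient bundle of $E_k$, and hence a subbundle $S_k\subset E_k'$. We have shown that
$$\frac1k\Big(\frac{c_1(S_k)}{\rk S_k}-\frac{c_1(E'_k)}{\rk E'_k}\Big)\longrightarrow\frac5{11}\,c_1(H).$$
For large $k$ the left-hand side is ample. So $S_k$ destabilises $E_k'$ for every K\"ahler class.
\end{proof}

\subsection{Scope and open questions.}

Theorem B concerns the bundles $E_k$ for large $k$ and a constant reference form. It does not give a criterion for an arbitrary vector bundle, and our bound on $k$ is not effective. We also do not know whether condition (T2) can be removed, that is, whether solutions with strongly noncommuting curvature can exist when the numerical criterion fails.

For a general family $p:\mathcal X\to Y$ with a relatively ample line bundle $\cL$, the leading symbol of the curvature of $p_*(k\cL)$ is the horizontal part of the curvature of $\cL$ \cite{MZ}. The limiting equation is then a scalar equation on $\mathcal X$ which is elliptic only in the horizontal directions. For a projectivised bundle, its intersection numbers are the Segre numbers considered in \cite{Reb}. In our setting, translation invariance turns it into an elliptic equation on $X$. To carry the method over to an arbitrary base, one would first need a regularity theory for this degenerate equation.

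\end{document}
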